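\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\eps{\epsilon}
\def\proof{\par\medskip\noindent {\bf Proof.}{\hskip1em}}
\def\qed{~\vrule height .9ex width .8ex depth -.1ex}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ques}{Question}

\title{Prescribing the isoperimetric profile of a complete Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{quote}
{\small
ABSTRACT: In every dimension $n\geq2$, we determine which functions on an interval $(a,2a]$ are restrictions of isoperimetric profiles of complete manifolds of infinite volume, and which functions on $(0,\infty)$ are profiles of such manifolds without isoperimetric regions. In particular, the discontinuity sets of profiles are exactly the countable sets. We also show that a lower bound on Ricci curvature alone forces continuity.
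\par\medskip
R\'ESUM\'E : Nous caract\'erisons localement les profils isop\'erim\'etriques des vari\'et\'es compl\`etes de volume infini, et globalement ceux qui ne sont atteints en aucun volume. Leurs ensembles de discontinuit\'e sont exactement les ensembles d\'enombrables. Une minoration de la courbure de Ricci suffit \`a assurer la continuit\'e.}
\end{quote}

\section{Introduction}

\subsection{The problem}

All manifolds are smooth, connected, without boundary, and of dimension $n\geq2$. The \emph{isoperimetric profile} $I_M(v)$ of a complete Riemannian manifold $M$ is the infimum of the boundary areas of smooth compact domains of volume $v$. The profile of $\R^n$ is $c_nv^{\alpha}$, where $\alpha=\frac{n-1}{n}$ and $c_n$ is the Euclidean isoperimetric constant.

\begin{ques}\label{Q}
Which functions are isoperimetric profiles? In particular, how discontinuous can a profile be?
\end{ques}

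Continuity is known for compact manifolds \cite{Ga}, for manifolds of finite volume \cite{NR}, and in the presence of a strictly convex Lipschitz exhaustion function \cite{Ri}. Mu\~noz Flores and Nardulli \cite{MN} proved local H\"older continuity when both the Ricci curvature and the volumes of unit balls are bounded below. Whether the second bound is needed is asked in \cite{NP} and \cite{MN}, and is recorded as open in \cite{PS}.

The first discontinuous profile, due to Adams, Morgan and Nardulli \cite{AMN}, belongs to a manifold with density. Nardulli and Pansu \cite{NP} built a Riemannian example in dimension $3$ out of nilmanifolds. Papasoglu and Swenson \cite{PS} built one in dimension $2$ out of expander graphs. These papers exhibit a jump at one volume, and do not compute the profile. Certain smooth profiles were prescribed on surfaces by Grimaldi and Pansu \cite{GP}.

\subsection{The results}

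Our first theorem is a complete local answer to Question \ref{Q}.

\begin{thm}\label{local}
Let $n\geq2$ and $a>0$. A function $f:(a,2a]\to[0,\infty)$ is the restriction of the profile of a complete $n$-manifold of infinite volume if and only if it is bounded, left-continuous, and satisfies, for some $C$,
\begin{equation}\label{onesided}
f(w)-f(v)\leq c_n(w-v)^{\frac{n-1}{n}}+C(w-v)^{\frac{n+1}{n}}\qquad\text{whenever }v<w.
\end{equation}
\end{thm}

The statement fails on every longer interval $(a,b]$, see Remark \ref{longer}. It follows from a global result. An \emph{isoperimetric region} is a set of volume $v\in(0,\infty)$ and perimeter $I_M(v)$. A function is \emph{subadditive} if $f(v+w)\leq f(v)+f(w)$ for all $v,w$.

\begin{thm}\label{global}
Let $n\geq2$. For $f:(0,\infty)\to[0,\infty)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $f$ is the profile of a complete $n$-manifold of infinite volume which contains no isoperimetric region.
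\item[(ii)] $f$ is left-continuous and subadditive, and $f(v)\leq c_nv^{\frac{n-1}{n}}+O(v^{\frac{n+1}{n}})$ as $v\to0$.
\end{enumerate}
The metric in (i) can be chosen in a conformal class that does not depend on $f$. For $n\geq3$, the manifold can be chosen diffeomorphic to $\R^n$.
\end{thm}

\begin{cor}\label{sets}
Let $n\geq2$. A subset of $(0,\infty)$ is the set of discontinuities of the profile of a complete $n$-manifold if and only if it is at most countable.
\end{cor}

Thus some complete metric on $\R^3$ has a profile which jumps at every rational volume. By Theorem \ref{local}, a profile can also be continuous and nowhere differentiable on an interval: take a positive Weierstrass function of H\"older exponent larger than $\alpha$.

In the opposite direction, we remove the noncollapsing assumption from \cite{MN}. This answers Question 3 of the arXiv version of \cite{NP}, without assuming that isoperimetric regions exist.

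\begin{thm}\label{cont}
Let $M$ be complete, of infinite volume. Then $I_M$ is locally H\"older continuous of exponent $\alpha$ in each of the following cases.
\begin{enumerate}
\item[(i)] The Ricci curvature of $M$ is bounded below.
\item[(ii)] A finite cover of $M$ is conformal to an open subset of a closed Riemannian manifold. This includes all surfaces of finite genus.
\end{enumerate}
\end{thm}

In particular, $\R^2$ cannot be used in Theorem \ref{global}.

To realize $f$, we create, infinitely often for each rational $t>0$, a \emph{bulb} of volume close to $t$ whose neck has area close to $f(t)$. By subadditivity, a union of bulbs does not beat $f$. The difficulty is to show that no other set does, since at small volumes this is an isoperimetric inequality with the sharp constant. For this reason we do no gluing. The bulbs are bumps of a slowly varying conformal factor on a fixed manifold with negative scalar curvature and volume growth of degree $n+1$.

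The use of a sequence of pieces which are harder and harder to cut comes from \cite{AMN,NP}, and the use of the Heisenberg group to produce them comes from \cite{NP}. The background conformal factor is in the spirit of the linear isoperimetric inequalities of Zorich and Kesel'man \cite{ZK}. At the smallest scales we rely on a theorem of Druet \cite{Dr}.

Two problems are left open.

\begin{ques}
Which functions that are not subadditive occur as profiles on all of $(0,\infty)$?
\end{ques}

\begin{ques}
For $n\geq3$, can the functions of Theorem \ref{global} be realized on every noncompact $n$-manifold?
\end{ques}

\subsection{Conventions}

We write $|E|$ for volume, $P(E)$ for perimeter, $P(E;U)$ for perimeter in $U$, and $\partial E$ for the reduced boundary; see \cite{Ma}. Allowing all sets of finite perimeter as competitors does not change $I_M$, by \cite[Theorem 1]{MN}. We set $I_M(0)=0$. For almost every radius of a ball $B$ with given center, if $A$ is the area of the slice $E\cap\partial B$, then
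\begin{equation}\label{cut}
P(E\cap B)=P(E;B)+A,\qquad P(E\cap B)+P(E\setminus B)=P(E)+2A.
\end{equation}
Radii are always chosen so that this holds. The positive constants $c,C$ may change from line to line, and $x\asymp y$ means $cy\leq x\leq Cy$.

Let $\Phi_\lambda$ be the profile of hyperbolic $n$-space of curvature $-\lambda^2$, and let $\Phi=\Phi_1$. It is increasing and concave in $v$, hence subadditive. It is strictly increasing in $\lambda$, and tends to $c_nv^\alpha$ as $\lambda\to0$. The difference $\Phi(v)-c_nv^\alpha$ is positive, and is asymptotic to positive multiples of $v^{(n+1)/n}$ at $0$ and of $v$ at infinity. By scaling,
\begin{equation}\label{hyp}
\Phi_\lambda(v)\geq c_nv^\alpha+c\min\{\lambda^2v^{\frac{n+1}{n}},\lambda v\}.
\end{equation}

\section{Necessary conditions}

In this section, $M$ is complete and has infinite volume.

\subsection{Adding volume}

The next proof is an averaging argument, as in \cite{Ga,MN}, arranged so as to keep the sharp constant.

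\begin{prop}[One-sided H\"older bound]\label{add}
For each $b>0$ there is $C$ such that $I_M$ satisfies (\ref{onesided}) on $[0,b]$. Moreover $I_M$ is left-continuous and has a right limit at every point.
\end{prop}

\proof
Fix a compact set $K$ with $|K|\geq3\cdot2^nb$. Let $\delta$ be small, and let $r$ be the radius of a Euclidean ball of volume $2\delta$. At points within distance $1$ of $K$, the following hold. Balls of radius $r$ have volume between $\frac32\delta$ and $3\delta$. Balls $B$ of radius at most $r$ satisfy $P(B)\leq c_n|B|^\alpha+C|B|^{(n+1)/n}$. Their subsets $G$ satisfy $P(G)\geq\frac12c_n|G|^\alpha$.

Let $\Omega$ be a domain, possibly empty, of volume $v\leq b$. By Fubini's theorem, $\int_K|\Omega\cap B(x,r)|\,dx\leq3\delta b$. So $|\Omega\cap B(x,r)|\leq2^{-n}\delta$ for some $x\in K$. Shrink this ball to a concentric ball $B$ with $|B\setminus\Omega|=\delta$, and put $m=|B\cap\Omega|$. Then $(\delta+m)^\alpha\leq\delta^\alpha+m\delta^{-1/n}\leq\delta^\alpha+\frac12m^\alpha$, whence
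\[
P(\Omega\cup B)\leq P(\Omega)+P(B)-P(\Omega\cap B)\leq P(\Omega)+c_n\delta^\alpha+C\delta^{\frac{n+1}{n}}.
\]
This is (\ref{onesided}) for small $w-v$. Iterating and enlarging $C$ gives the general case.

By (\ref{onesided}), $\liminf_{v\uparrow w}I_M(v)\geq I_M(w)$. Removing a small ball from a fixed domain gives $\limsup_{v\uparrow w}I_M(v)\leq I_M(w)$. Finally, (\ref{onesided}) gives $I_M(w)\leq\liminf_{u\downarrow v}I_M(u)+o(1)$ as $w\downarrow v$, so right limits exist.\qed

\subsection{Profiles that are never achieved}\label{never}

We prove (i)$\Rightarrow$(ii) in Theorem \ref{global}. By Proposition \ref{add}, only subadditivity remains.

Let $\Omega_j$ be a minimizing sequence of volume $v$. After extraction it converges in $L^1_{loc}$. By a theorem of Ritor\'e and Rosales \cite[Theorem 2.1]{RR}, the limit is either negligible or an isoperimetric region for its own volume. Under (i) it is negligible. So if $F$ is a domain of volume $w$, the volumes $|\Omega_j\cup F|$ tend to $v+w$ from below. By left-continuity, $I_M(v+w)\leq I_M(v)+P(F)$. Taking the infimum over $F$ concludes.\qed

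\begin{rem}\label{longer}\rm
If $I_M(v)=0$, the limit above has zero perimeter and finite volume, so it is negligible, with no assumption on $M$. The same argument then gives $I_M(2v)=0$. Hence, if $a<u<b/2$, the Lipschitz function $\max\{v-u,0\}$ on $(a,b]$ is not the restriction of a profile.
\end{rem}

\section{Isoperimetry in a model manifold}

\subsection{Models}

The index $0$ refers to a background metric $g_0$. In this section and the next, distances, balls $B(p,R)$, derivatives and integrals are those of $g_0$ unless otherwise indicated.

\begin{defi}
A \emph{model} is a regular Riemannian cover $(X,g_0)$ of a closed $n$-manifold such that
\begin{enumerate}
\item[(a)] $|B(p,R)|_0\asymp R^{n+1}$ for $R\geq1$;
\item[(b)] for some $\varrho>0$, all pointed balls of radius $\varrho$ are isometric, and the scalar curvature is negative;
\item[(c)] $P_0(E)>c_n|E|_0^\alpha$ for every bounded set $E$ of positive volume.
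\end{enumerate}
\end{defi}

A regular cover of a closed $n$-manifold which has property (a) satisfies the following isoperimetric and Poincar\'e inequalities; see Coulhon and Saloff-Coste \cite{CS1,CS2}. For bounded $E$, for $w\in BV_{loc}$ and for $R\geq1$,
\begin{align}
P_0(E)&\geq c\,|E|_0^{\frac{n}{n+1}},\label{iso}\\
\int_{B(p,R)}|w-\bar w|&\leq CR\,|Dw|(B(p,CR)),\label{poincare}
\end{align}
where $\bar w$ is the mean of $w$ on $B(p,R)$. Put $q=\frac{n}{n-1}$. In a model, (c), (\ref{iso}) and the coarea formula give, for compactly supported $w$,
\begin{equation}\label{sob}
\|w\|_q+\|w\|_{\frac{n+1}{n}}\leq C\,|Dw|(X).
\end{equation}

\begin{prop}[Existence of models]\label{models}
There is a model in every dimension $n\geq2$. For $n\geq3$ there is one diffeomorphic to $\R^n$.
\end{prop}

\proof
\emph{The case $n\geq3$.} Take the product of the Heisenberg group with $\R^{n-3}$. It is $\R^{n-1}\times\R$, with coordinates $(\xi,z)$, and
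\[
g_0=|d\xi|^2+(dz-A)^2,\qquad A=\xi_1\,d\xi_2.
\]
It is homogeneous, covers a compact nilmanifold, has scalar curvature $-\frac12$, and has growth of degree $4+(n-3)$. Its volume is Lebesgue measure. For $n=3$, the non-strict form of (c) follows from the Brunn--Minkowski inequality of \cite{LM}. We obtain the strict form by Steiner symmetrization.

First let $E$ be a nonempty bounded open set whose boundary is smooth outside a closed set of zero area. Let $\ell(\xi)$ be the length of its vertical slice, and let $E^*=\{|z|<\ell(\xi)/2\}$. By Sard's theorem, there is an open set $O\subset\R^{n-1}$ of full measure over which $\partial E$ is locally a union of smooth graphs $z_1<\dots<z_{2k}$. There $\ell=\sum(-1)^jz_j$. If $k\geq1$, the area density of $\partial E$ is
\[
\sum_j\sqrt{1+|dz_j-A|^2}\geq\sqrt{4k^2+|d\ell|^2}\geq\sqrt{4+|d\ell|^2},
\]
by the triangle inequality. The right-hand side is the Euclidean area density of $\partial E^*$. Equality on an open set would force $2A=d(z_1+z_2)$ there, whereas $dA\neq0$.

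Horizontal lifts of vector fields on $\R^{n-1}$ have unchanged norm and divergence. So the measure $|D\ell|$ is at most the projection of the area measure of $\partial E$. Over the null set $\R^{n-1}\setminus O$, the Euclidean perimeter of $E^*$ is at most $|D\ell|$. Altogether,
\[
P_0(E)>P_{\R^n}(E^*)\geq c_n|E|_0^\alpha.
\]
By approximation, the non-strict inequality holds for all bounded sets. A set achieving equality would be an isoperimetric region. Its boundary would then be smooth outside a closed set of codimension at least $8$, see \cite{Mo}, and this case has just been excluded.

\emph{The case $n=2$.} Let $S$ be a closed orientable hyperbolic surface, and let $X'\to S$ be a connected $\Z^3$-cover. By (\ref{iso}), $P_0\geq c'|\cdot|_0^{2/3}$ on $X'$ for some $c'>0$. By residual finiteness, $S$ has a finite cover $S'$ with no essential loop shorter than $\Lambda=(8\pi)^2/c'^3$. Let $X$ be the cover with fundamental group $\pi_1X'\cap\pi_1S'$. It is a $\Z^3$-cover of $S'$ and a finite cover of $X'$. Properties (a) and (b) are clear.

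Let $E\subset X$ be a smooth compact domain, and let $N:X'\to\Z$ count the points of $E$ in each fiber. The total variation of $N$ is at most $P_0(E)$, so
\[
P_0(E)\geq\sum_{k\geq1}P_0(\{N\geq k\})\geq c'\sum_{k\geq1}|\{N\geq k\}|_0^{2/3}\geq c'|E|_0^{2/3}.
\]
If $P_0(E)\geq\Lambda$, this yields $P_0(E)^2\geq8\pi|E|_0$. Otherwise every boundary curve of $E$ bounds a disk, and these disks cover $E$ because $X$ is not compact. Lifting them to the hyperbolic plane gives $P_0(E)^2\geq\Phi(|E|_0)^2=4\pi|E|_0+|E|_0^2$. The smaller of the two bounds passes to sets of finite perimeter, and implies (c).\qed

\subsection{Weighted inequalities}

Fix a model $X$. In the rest of this section, constants depend only on $X$ unless otherwise stated. A uniform partition of unity provides, for each $p\in X$, a smooth function $d_p\geq0$ with
\[
|d_p-d(p,\cdot)|\leq1,\qquad|\nabla^jd_p|\leq C_j\quad(j\geq1).
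\]
Say that $E$ is \emph{full} at $(p,s)$ if $|E\cap B(p,s)|_0>\frac12|B(p,s)|_0$.

\begin{lem}[Hardy inequalities]\label{hardy}
Let $s\geq2$ and $r=s+d_p$. Let $E$ have locally finite perimeter.
\begin{enumerate}
\item[(i)] If $E$ is bounded, then $\int_Er^{-n}\leq C\int_{\partial E}r^{1-n}$.
\item[(ii)] If $E$ is not full at $(p,s)$ and $n+1\leq\gamma\leq n+5$, then $\int_Er^{-\gamma-1}\leq C\int_{\partial E}r^{-\gamma}$.
\item[(iii)] If $E$ is bounded and full at $(p,s)$, then $\int_{\partial E}r^{-n}\geq c$.
\end{enumerate}
\end{lem}

\proof
Let $R$ and $R'$ range over the numbers $2^js$, $j\geq0$. Let $\theta(R)$ be the proportion of $B(p,R)$ occupied by $E$, and let $e(R)=R^{-n}P_0(E;B(p,CR))$. If $C$ is large enough, (\ref{poincare}) gives
\[
|\theta(2R)-\theta(R)|\leq Ce(R),\qquad\min\{\theta(s),1-\theta(s)\}\leq Ce(s).
\]
For $n-1\leq\gamma\leq n+5$, summing geometric series gives
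\[
\int_Er^{-\gamma-1}\leq C\sum_RR^{n-\gamma}\theta(R),\qquad\sum_RR^{n-\gamma}e(R)\leq C\int_{\partial E}r^{-\gamma}.
\]
If $E$ is bounded, then $\theta(R)\to0$, so $\theta(R)\leq C\sum_{R'\geq R}e(R')$. Taking $\gamma=n-1$ and exchanging the sums proves (i). Taking $R=s$ and $\gamma=n$ proves (iii). If $E$ is not full, then $\theta(R)\leq C\sum_{R'\leq R}e(R')$. Exchanging the sums proves (ii), since now $n-\gamma\leq-1$.\qed

\subsection{Slowly varying conformal factors}

We describe a conformal metric $g=\varphi^2g_0$ by its \emph{weight} $\rho=\varphi^{n-1}$. Its perimeter and volume, written without index, are
\[
P(E)=\int_{\partial E}\rho,\qquad|E|=\int_E\rho^q.
\]
Say that $g$ is \emph{$k$-slow} if $|\nabla^j\log\varphi|\leq1/k$ on $X$ for $1\leq j\leq k$.

We use the following result of Druet \cite[Theorem 1]{Dr}. \emph{If the scalar curvature of a complete $n$-manifold at a point $y$ is less than $-n(n-1)\lambda^2$, then $P(F)\geq\Phi_\lambda(|F|)$ for all sets $F$ contained in some fixed ball around $y$.}

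\begin{lem}[Concentrated sets]\label{conc}
Given $D\geq1$, the following holds for all large $k$. If $g$ is $k$-slow and $F\subset B(x,D\min\{1,|F|_0^{1/n}\})$, then $P(F)\geq\Phi_\lambda(|F|)$ with $\lambda=1/(k\varphi(x))$.
\end{lem}

\proof
Suppose that there are counterexamples $(\varphi_k,x_k,F_k)$ for infinitely many $k$. By scaling, we may assume $\varphi_k(x_k)=1$. Using deck transformations, we may assume that $x_k$ is bounded. Then $\varphi_k\to1$ locally uniformly.

If $|F_k|_0$ does not tend to $0$, a subsequence of $F_k$ converges in $L^1$ to a bounded set $F$ of positive volume with $P_0(F)\leq c_n|F|_0^\alpha$. This contradicts (c).

Hence the diameters of the $F_k$ tend to $0$. We transplant infinitely many of them into a single metric. Fix $y\in X$ and points $y_m$ at distance $2^{-m}\varrho$ from $y$. The balls $B(y_m,2^{-m-3}\varrho)$ are disjoint. Let $\chi_m$ be a cutoff function supported in the $m$-th ball and equal to $1$ near $y_m$. By (b), we can move $\log\varphi_k$ and $F_k$ isometrically from a neighborhood of $x_k$ to a neighborhood of $y_m$. Call the results $u_m$ and $F'_m$. Choose $k=k_m\geq m$ so large that $\|\chi_mu_m\|_{C^m}\leq2^{-m}$ and that $\chi_m=1$ near the closure of $F'_m$.

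Then $u=\sum\chi_mu_m$ is smooth and vanishes to infinite order at $y$. So $e^{2u}g_0$ has negative scalar curvature at $y$. In this metric, the sets $F'_m$ converge to $y$ and satisfy $P(F'_m)<\Phi_{1/k_m}(|F'_m|)$. This contradicts Druet's theorem.\qed

\begin{prop}[From a Hardy inequality to a sharp inequality]\label{sharp}
Given $C_*$, the following holds for all large $k$. Let $g$ be complete and $k$-slow, with $\varphi\leq1/k$. Let $E$ be a bounded set of finite perimeter with $|E|\leq1$. Assume that
\[
\int_F|\nabla\rho|\leq C_*P(F)\qquad\text{for all }F\subset E.
\]
Then $P(E)\geq\Phi(|E|)$.
\end{prop}

\proof
Constants may depend on $C_*$, but not on $k$. For $F\subset E$, the function $\rho1_F$ has total variation at most $(1+C_*)P(F)$. Apply (\ref{sob}) to it, and note that $\rho^q=\varphi^{1/n}\rho^{(n+1)/n}$. We get
\begin{equation}\label{two}
|F|^\alpha\leq CP(F),\qquad|F|\leq C(\sup_F\varphi)^{\frac1n}P(F)^{\frac{n+1}{n}}.
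\end{equation}

Suppose that $P(E)<\Phi(|E|)$. By compactness, some $F\subset E$ minimizes $P(F)-\Phi(|F|)$. The minimum is negative, so $v=|F|>0$. We begin with the usual density estimate. Let $K$ be the support of $1_F$. For $x\in K$, let $B_t$ be the $g$-ball of center $x$ and radius $t$, and let $m(t)=|F\cap B_t|$. By (\ref{two}), (\ref{cut}), minimality, and concavity of $\Phi$, for almost every $t$,
\[
cm^\alpha\leq P(F\cap B_t)\leq\Phi(v)-\Phi(v-m)+2m'\leq Cmv^{-1/n}+2m'.
\]
Here we used $\Phi(v)\leq Cv^\alpha$ for $v\leq1$. Thus $(m^{1/n})'\geq c$ as long as $m/v$ is below a fixed constant. With $\tau=v^{1/n}$, it follows that $m(\tau)\geq cv$.

Consequently, for the metric $g$, a $2\tau$-separated subset of $K$ has at most $C$ points. So each connected component of the $\tau$-neighborhood of $K$ has $g$-diameter at most $C\tau$, and contains a part of $F$ of volume at least $cv$. Volumes and perimeters of these parts add up, and $\Phi$ is subadditive. Hence one part $G$ satisfies
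\[
P(G)<\Phi(|G|)\leq C|G|^\alpha,\qquad\mathrm{diam}_g\,G\leq C|G|^{1/n}.
\]

Let $x$ maximize $\varphi$ on the closure of $G$. The second inequality in (\ref{two}) gives $|G|\leq C\varphi(x)^{1/n}|G|^{1-1/n^2}$, that is, $|G|^{1/n}\leq C\varphi(x)$. Therefore $G$ lies in a $g$-ball of center $x$ and radius $t=C|G|^{1/n}\leq C'\varphi(x)$. If $k\geq4C'$, then $\frac12\leq\varphi/\varphi(x)\leq2$ on $B(x,2C')$. It follows that $G\subset B(x,2t/\varphi(x))$ and $|G|\leq2^n\varphi(x)^n|G|_0$. So
\[
G\subset B(x,D\min\{1,|G|_0^{1/n}\}),
\]
with $D$ depending only on $X$ and $C_*$. Since $1/(k\varphi(x))\geq1$, Lemma \ref{conc} gives $P(G)\geq\Phi(|G|)$ for large $k$, a contradiction.\qed

\section{Proof of Theorem \ref{global}}

It remains to prove (ii)$\Rightarrow$(i). Let $f$ satisfy (ii), and set $f(0)=0$. It is upper semicontinuous, since it is left-continuous and $f(v+\delta)\leq f(v)+f(\delta)$. Subadditivity gives $f(v)\leq Cv$ away from $0$. By (\ref{hyp}), $f\leq\Phi_\lambda$ for some $\lambda$. As we are free to rescale the metric at the end, we may assume
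\[
f\leq\Phi_{1/2}.
\]
Fix a model $X$, a point $o\in X$, and a number $s_0\geq2$, to be chosen later depending only on $X$. The \emph{background weight} is
\[
\rho_0=(s_0r_0)^{1-n},\qquad\text{where }r_0=s_0+d_o.
\]

\subsection{A single bulb}

Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac13,\infty)$. Let $t>0$, let $p$ be a point at large distance $L$ from $o$, and let $\gamma\in[n+1,n+5]$. Define
\[
s=L^{\frac{n-1}{n+1/2}},\qquad r=s+d_p,\qquad\sigma=h\,(s/r)^\gamma,\qquad\psi=\chi(d_p/L)\,\sigma,
\]
where the constant $h$ is determined by $\int_X\sigma^q=t$. Put $H=hs^n$ and $U=B(p,L/2)$. The function $\psi$ has compact support in $U$. In this subsection, ``full'' means full at $(p,s)$.

\begin{prop}[Bulb of volume $t$ and neck $f(t)$]\label{bulb}
Let $t>0$ and $0<\eps<1$. If $L$ is large enough, one can choose $\gamma$ so that the following holds, for any conformal metric whose weight equals $\rho_0+\psi$ on $U$.
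\begin{enumerate}
\item[(i)] $s\geq s_0$, $H\geq s_0$, and $r\leq L$ on $U$. On all of $X$, $\sigma-\psi\leq\eps\rho_0$ and $\sigma^q\leq\sigma/(s_0r)$.
\item[(ii)] Some $F\subset U$ satisfies $\big||F|-t\big|\leq\eps$ and $P(F)\leq f(t)+5\eps$.
\item[(iii)] Let $\Omega$ be a bounded full set of finite perimeter such that
\begin{equation}\label{light}
P(\Omega;U)+\int_{\Omega\cap U}\frac{\rho_0}{r_0}\leq H.
\end{equation}
Then there is a ball $B$ with $B(p,s)\subset B\Subset U$ and
\[
P(\Omega)\geq P(\Omega\setminus B)+f(|\Omega\cap B|)+\eps.
\]
\end{enumerate}
\end{prop}

\proof
Here constants may depend on $t$ and $s_0$, but not on $p$ or $\gamma$. Limits are taken as $L\to\infty$, uniformly in $\gamma$.

\emph{Orders of magnitude.} Since $\gamma q\geq(n+1)q>n+1$, we have $\int(s/r)^{\gamma q}\asymp s^{n+1}$. Hence $h\asymp s^{1/n-n}$ and $H\asymp s^{1/n}$. On $U$ we have $r_0\asymp L$ and
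\[
\rho_0\asymp\beta:=L^{1-n}=s^{-n-1/2}.
\]
Since $L=s^{1+\frac{3}{2(n-1)}}$, comparing exponents shows that
\begin{equation}\label{small}
s/L\to0,\qquad H^{n+1}/L\to0,\qquad\beta H^{n^2-1}\to0.
\end{equation}
Outside $B(p,L/8)$ we have $r\geq cL$ and $r_0\leq Cr$, so
\begin{equation}\label{tail}
\sigma/\rho_0\leq CH(s/r)^{\gamma-n}/r\leq CH/L\to0\qquad\text{outside }B(p,L/8).
\end{equation}
Finally, $\gamma\geq n-1$ gives
\begin{equation}\label{sig}
\sigma^q\leq h^{\frac{1}{n-1}}s\,\frac\sigma r\leq Cs^{-1/n}\,\frac\sigma r.
\end{equation}
This proves (i).

\emph{Control of volumes.} Let $V=B(p,L/5)$. Near its closure, the weight is $\rho=\rho_0+\sigma$. Choose $0<\eta<\min\{\eps,t\}$ such that $f\leq f(t)+\eps$ on $[t-\eta,t+\eta]$. Put $T=5+\Phi(t+1)$.

For $F\subset V$ we have $P_0(F)\leq CP(F)/\beta$. Minkowski's inequality and (\ref{iso}) give
\[
|F|^\alpha=\|\rho1_F\|_q\leq t^\alpha+C\beta|F|_0^\alpha\leq t^\alpha+C\big(\beta P(F)^{n^2-1}\big)^{1/n^2}.
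\]
If moreover $F$ is full, then (\ref{sig}) and Lemma \ref{hardy}(ii), applied to $X\setminus F$, give
\[
t-|F|\leq\int_{X\setminus F}\sigma^q\leq Cs^{-1/n}\int_{\partial F}\sigma\leq Cs^{-1/n}P(F).
\]
So for $L$ large we have $T\leq H$ and, for all $F\subset V$,
\begin{align}
P(F)\leq H+1\ &\Longrightarrow\ |F|\leq t+\eta,\label{up}\\
F\text{ full and }P(F)\leq T\ &\Longrightarrow\ |F|\geq t-\eta.\label{down}
\end{align}

\emph{Tuning the neck.} Let
\[
\kappa(\gamma)=\inf\{P(F)\,;\,F\subset V,\ F\text{ full}\}.
\]
The class of competitors does not depend on $\gamma$, and $\log\rho$ depends continuously on $\gamma$, uniformly on $\overline V$. So $\kappa$ is continuous.

For $\gamma=n+1$, we have $r^n\rho\geq c\beta r^n+Hs/r$ on $\overline V$. Where $r\geq s^{1+3/(4n)}$, the first term is at least $cs^{1/4}$. Elsewhere, the second is at least $cs^{1/(4n)}$. By Lemma \ref{hardy}(iii), $\kappa(n+1)\to\infty$.

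For $\gamma=n+5$, let $R=s^{1+1/(4n)}$, so that $R/L\to0$. By the coarea formula, some ball of center $p$ and radius between $R$ and $2R$ has $g_0$-perimeter at most $CR^n$. It is a competitor, so
\[
\kappa(n+5)\leq C\big(\beta R^n+H(s/R)^5\big)\leq C\big(s^{-1/4}+s^{-1/(4n)}\big)\to0.
\]
We may therefore choose $\gamma$ with $\kappa(\gamma)=f(t)+4\eps$. An almost minimizing $F$ satisfies (ii), by (\ref{up}) and (\ref{down}).

\emph{Cutting the bulb out.} Let $\Omega$ be as in (iii). By (\ref{light}),
\[
P_0(\Omega;U)\leq CH/\beta,\qquad|\Omega\cap U|_0\leq CHL/\beta.
\]
So some sphere of center $p$ and radius in $(L/6,L/5)$ meets $\Omega$ in $g_0$-area at most $CH/\beta$. Applying (\ref{iso}) to the part of $\Omega$ inside it, we get
\[
|\Omega\cap B(p,L/6)|_0\leq C(H/\beta)^{\frac{n+1}{n}}.
\]
Now slice a second time, at a radius in $(L/7,L/6)$. There $\rho\leq C\beta$, by (\ref{tail}). We obtain a ball $B$ such that the $g$-area of $\Omega\cap\partial B$ is at most
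\[
C\beta\,(H/\beta)^{\frac{n+1}{n}}/L=C(H^{n+1}/L)^{1/n}.
\]
By (\ref{small}), this is at most $\eps$ for $L$ large.

The set $F=\Omega\cap B$ is full, lies in $V$, and has $P(F)\leq H+1$. So $|F|\leq t+\eta$. If $P(F)>T$, then $P(F)\geq f(|F|)+3\eps$ by the choice of $T$. Otherwise $|F|\geq t-\eta$, and again $P(F)\geq\kappa(\gamma)\geq f(|F|)+3\eps$. Now (iii) follows from (\ref{cut}).\qed

\subsection{Assembling the bulbs}

Let $(t_i)_{i\geq1}$ be a sequence in which every positive rational occurs infinitely often, and let $\eps_i=2^{-i}$. Apply Proposition \ref{bulb} to $(t_i,\eps_i)$, at points $p_i$ with $L_{i+1}\geq4L_i$. The balls $U_i$ are disjoint and form a locally finite family. Let $M$ be $X$ with the conformal metric $g=\varphi^2g_0$ of weight
\[
\rho=\rho_0+\sum_i\psi_i.
\]
Since $\varphi\geq1/(s_0r_0)$, the manifold $M$ is complete and has infinite volume. From now on constants depend only on $X$; in particular they do not depend on $s_0$. Put
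\[
W=\frac{\rho_0}{r_0}+\sum_i\frac{\sigma_i}{r_i}.
\]
By Proposition \ref{bulb}(i), and because at most one $\psi_i$ is nonzero at each point,
\begin{equation}\label{W}
\sum_i\sigma_i\leq\rho,\qquad W\leq\frac{2\rho}{s_0},\qquad\rho^q\leq\frac{2W}{s_0},\qquad|\nabla^j\rho|\leq C_jW\quad(j\geq1).
\end{equation}
For the last bound, note that derivatives of $\chi(d_{p_i}/L_i)$ are supported in $U_i$, where they are $O(1/L_i)=O(1/r_i)$. It follows that $\varphi=\rho^{q-1}\leq4/s_0^2$ and $|\nabla^j\log\varphi|\leq C_j/s_0$. So for any given $k$, if $s_0$ is large enough, $g$ is $k$-slow and $\varphi\leq1/k$.

Say that an index $i$ is \emph{full for $E$} if $E$ is full at $(p_i,s_i)$. Let $E$ be bounded. Lemma \ref{hardy}(i) gives
\begin{equation}\label{H0}
\int_E\frac{\rho_0}{r_0}\leq CP(E).
\end{equation}
If $i$ is not full for $E$, Lemma \ref{hardy}(ii) gives $\int_E\sigma_i/r_i\leq C\int_{\partial E}\sigma_i$. For every $i$, $\int_X\sigma_i/r_i\leq CH_i$. Summing, and using $\sum\sigma_i\leq\rho$, we get
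\begin{equation}\label{H1}
\int_EW\leq CP(E)+C\sum_{i\text{ full for }E}H_i.
\end{equation}

\begin{prop}[Away from the bulbs]\label{rest}
If $s_0$ is large enough, depending only on $X$, the following holds. Let $E$ be a bounded set of finite perimeter which violates (\ref{light}) in $U_i$ for every index $i$ that is full for $E$. Then $P(E)\geq\Phi(|E|)$.
\end{prop}

\proof
The $U_i$ are disjoint, so the hypothesis and (\ref{H0}) give
\[
\sum_{i\text{ full for }E}H_i\leq CP(E).
\]
By (\ref{H1}) and (\ref{W}), $P(E)\geq cs_0|E|$. There are three cases.

If $|E|\geq1$, then $\Phi(|E|)\leq\Phi(1)|E|\leq P(E)$ for $s_0$ large.

If $|E|\leq1$ and some $i$ is full for $E$, then $P(E)\geq cH_i\geq cs_0\geq\Phi(1)\geq\Phi(|E|)$ for $s_0$ large.

Otherwise $|E|\leq1$, and no index is full for any subset $F$ of $E$. Then (\ref{W}) and (\ref{H1}) give $\int_F|\nabla\rho|\leq C_*P(F)$, with $C_*$ depending only on $X$. So Proposition \ref{sharp} applies for $s_0$ large.\qed

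\medskip
We fix such an $s_0$.

\subsection{The profile of $M$}

\emph{Lower bound.} Let $\Omega$ be a bounded set of finite perimeter. Let $J$ be the finite set of indices $i$ which are full for $\Omega$ and for which (\ref{light}) holds in $U_i$. For each $i\in J$ in turn, remove the ball $B_i$ given by Proposition \ref{bulb}(iii). This changes nothing in the other $U_j$, and makes $i$ no longer full. So the remaining set $E$ satisfies the hypothesis of Proposition \ref{rest}. Using $f\leq\Phi_{1/2}$ and subadditivity,
\begin{align}
P(\Omega)&\geq\Phi(|E|)+\sum_{i\in J}\big(f(|\Omega\cap B_i|)+\eps_i\big)\nonumber\\
&\geq f(|\Omega|)+(\Phi-\Phi_{1/2})(|E|)+\sum_{i\in J}\eps_i.\label{surplus}
\end{align}
In particular $I_M\geq f$.

\emph{Upper bound.} Let $v>0$, and let $t<v$ be a positive rational. Along the indices with $t_i=t$, Proposition \ref{bulb}(ii) provides sets with volume tending to $t$ and perimeter at most $f(t)+5\eps_i$. By Proposition \ref{add},
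\[
I_M(v)\leq f(t)+C_v(v-t)^\alpha,
\]
with $C_v$ independent of $t$. Let $t\uparrow v$. Since $f$ is left-continuous, $I_M(v)\leq f(v)$. Thus $I_M=f$.

\emph{There is no isoperimetric region.} Let $\Omega$ have finite perimeter and volume $v\in(0,\infty)$. By (\ref{cut}) and the coarea formula, there is an exhaustion by $g$-balls whose intersections $\Omega_k$ with $\Omega$ satisfy $P(\Omega_k)\to P(\Omega)$. Fix a compact set $K$ with $m=|\Omega\cap K|>0$, and apply (\ref{surplus}) to $\Omega_k$ for $k$ large. Either $J$ contains one of the finitely many $i$ for which $U_i$ meets $K$, or $m\leq|E|\leq v$. In both cases $P(\Omega_k)\geq f(|\Omega_k|)+\delta$, with $\delta>0$ independent of $k$. By left-continuity, $P(\Omega)\geq f(v)+\delta>I_M(v)$.

The metric is conformal to $g_0$, so the last two assertions of Theorem \ref{global} follow from Proposition \ref{models}.\qed

\section{Proofs of Theorem \ref{local} and Corollary \ref{sets}}

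\subsection{Extending a function given on $(a,2a]$}

The conditions of Theorem \ref{local} are necessary by Proposition \ref{add}. Conversely, let $f$ satisfy them. By (\ref{hyp}), for $\lambda$ large,
\begin{equation}\label{dom}
f(w)\leq\Phi_\lambda(w),\qquad f(w)\leq f(v)+\Phi_\lambda(w-v)\qquad(a<v\leq w\leq2a).
\end{equation}
For $v>0$, define
\[
\tilde f(v)=\inf\Big\{\Phi_\lambda(v_0)+\sum_{j=1}^kf(v_j)\Big\},
\]
the infimum being over all decompositions $v=v_0+v_1+\dots+v_k$ with $k\geq0$, $v_0\geq0$ and $v_1,\dots,v_k\in(a,2a]$.

This function is subadditive and at most $\Phi_\lambda$, so it has the required behavior at $0$. The inequality $\tilde f(w)\leq\tilde f(v)+\Phi_\lambda(w-v)$ shows that $\liminf_{v\uparrow w}\tilde f(v)\geq\tilde f(w)$. In a decomposition of $w$, one can slightly decrease $v_0$ if it is positive, and $v_1$ otherwise. As $f$ is left-continuous, this shows that $\limsup_{v\uparrow w}\tilde f(v)\leq\tilde f(w)$. By Theorem \ref{global}, $\tilde f$ is a profile.

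If $v\leq2a$, every decomposition of $v$ has $k\leq1$. By (\ref{dom}), $\tilde f=f$ on $(a,2a]$.\qed

\subsection{Sets of discontinuity}

In finite volume the profile is continuous \cite{Ga,NR}. In infinite volume it has one-sided limits everywhere by Proposition \ref{add}, hence at most countably many discontinuities.

Conversely, given finitely or countably many distinct positive numbers $u_1,u_2,\dots$, put
\[
f(v)=v\Big(1+\sum_{k\,;\,u_k\geq v}2^{-k}\Big).
\]
This function is left-continuous and at most $2v$. It is subadditive because $f(v)/v$ is nonincreasing. It is discontinuous exactly at the $u_k$, and it is a profile by Theorem \ref{global}.\qed

\section{Proof of Theorem \ref{cont}}

\subsection{Reduction to removing volume}

Fix $0<a<b$. We claim that there are $C$ and $\delta_0>0$ with the following property. For every domain $\Omega$ of volume $v\in[a,b]$ and every $0<\delta\leq\delta_0$, some $\Omega'\subset\Omega$ satisfies
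\begin{equation}\label{remove}
\delta\leq|\Omega\setminus\Omega'|\leq C\delta,\qquad P(\Omega')\leq P(\Omega)+C\delta^\alpha.
\end{equation}
Granting this, Proposition \ref{add} gives $I_M(v-\delta)\leq P(\Omega')+C\delta^\alpha$, hence $I_M(v-\delta)\leq I_M(v)+C\delta^\alpha$. Together with (\ref{onesided}), this is the H\"older bound.

The two proofs of (\ref{remove}) below are simple relatives of covering arguments used for eigenvalue bounds by Colbois and Maerten \cite{CM} and by Korevaar \cite{Ko}, respectively.

\subsection{Ricci curvature bounded below}

In a collapsed manifold, each small ball may contain very little of $\Omega$, so we remove many balls at once. By Bishop's inequality, for a suitable $c$ and for $\delta$ small, all balls of radius $r=c\delta^{1/n}\leq1$ have volume at most $\delta$. Let $\{x_j\}$ be a maximal $r$-separated set. By the Bishop--Gromov inequality, the balls $B(x_j,2r)$ have multiplicity at most some $N$, which depends only on $n$ and the Ricci bound. Partition $M$ into Borel sets $A_j\subset B(x_j,r)$, and put
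\[
m_j=|\Omega\cap A_j|\leq\delta,\qquad\mu_j=|\Omega\cap B(x_j,2r)|.
\]
Then $\sum m_j=v$ and $\sum\mu_j\leq Nv$. So the indices with $\mu_j\leq2Nm_j$ carry a total mass $\sum m_j\geq v/2\geq\delta$. Among them, select a finite set $J$ with $\delta\leq\sum_Jm_j\leq2\delta$.

For $j\in J$, choose $r_j\in(r,2r)$ such that $\Omega\cap\partial B(x_j,r_j)$ has area at most $\mu_j/r$. Removing the balls $B(x_j,r_j)$ from $\Omega$ takes away a volume between $\delta$ and $4N\delta$. It adds an area of at most $4N\delta/r=C\delta^\alpha$. This proves (\ref{remove}).\qed

\subsection{Conformally embedded manifolds}

Let $\pi:\tilde M\to M$ be a cover of finite degree $d$. Assume that $\tilde M$ is open in a closed manifold $(S,g_S)$, and that $\pi^*g=\varphi^2g_S$. Let $\mu$ be the $\pi^*g$-volume restricted to $\pi^{-1}\Omega$, viewed as a measure on $S$. Balls are now those of $g_S$.

The function $r\mapsto\max_x\mu(B(x,r))$ is continuous, and goes from $0$ to $dv$. Choose $r$ at which it equals $d\delta$, and a point $x$ achieving the maximum. Since $S$ is compact, $B(x,2r)$ has $g_S$-volume at most $Cr^n$ and is covered by at most $C$ balls of radius $r$. So $\mu(B(x,2r))\leq C\delta$. By H\"older's inequality,
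\[
\int_{\pi^{-1}\Omega\cap B(x,2r)}\varphi^{n-1}\,d\mathrm{vol}_{g_S}\leq Cr\delta^\alpha.
\]
By the coarea formula, for some $t\in(r,2r)$ the slice $\pi^{-1}\Omega\cap\partial B(x,t)$ has $\pi^*g$-area at most $C\delta^\alpha$. Then $\Omega'=\Omega\setminus\pi(B(x,t)\cap\tilde M)$ satisfies (\ref{remove}).

Finally, a Riemann surface of finite genus embeds conformally in a closed Riemann surface \cite{Bo}. For a nonorientable surface of finite genus, apply this to the orientation cover.\qed

\noindent Keywords: Isoperimetric profile, conformal metric, Heisenberg group, Ricci curvature.

\medskip\noindent Mathematics Subject Classification: 53C20, 49Q20.

\end{document}
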